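\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eq}[1]{eq.~(\ref{#1})}
\newcommand{\hS}{\hat S}
\newcommand{\hV}{\hat V}
\newcommand{\dd}{\dot\Delta}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Exact scheme independence to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, to all orders of perturbation theory in massless four dimensional
scalar field theory, that exact renormalization groups with different seed
actions and cutoff functions are reparametrisations of one another. This
establishes a conjecture of Arnone, Gatti, Morris and Rosten, with its
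convergence requirement expressed as a power counting bound. More generally,
every self-similar flow obeying this bound, whatever its blocking functional,
is mapped onto Polchinski's by a quasi-local field redefinition, which we
construct recursively. Green functions are therefore scheme independent up to
a change of coupling and normalisation. The beta function is not universal
beyond two loops: potentials in the seed action produce every possible set of
higher coefficients. We also show that convergence of the integrals in the
flow equation cannot replace the power counting bound, since it allows the
two-loop coefficient to take any value.
\end{abstract}

\maketitle

\section{Introduction and conclusions}

An exact renormalization group (ERG) equation \cite{Wil,Po} describes how the
Wilsonian effective action $S$ responds when the effective cutoff $\Lambda$ is
lowered. There are many such equations. Each trades the change in $\Lambda$
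for an infinitesimal field redefinition, generated by a blocking functional
$\Psi$ \cite{Weg,LM}, and the choice of $\Psi$ should not affect physics.
Latorre and Morris \cite{LM} showed that $\Psi$ transforms as a connection, so
that any two choices are equivalent over a finite range of $\Lambda$. To
compare continuum limits one needs more. The redefinition must exist along the
whole renormalized trajectory, introduce no new scale, and have a finite
Jacobian.

Arnone, Gatti, Morris and Rosten \cite{two}, extending ref.~\cite{one},
considered $\varphi^4$ theory with $\Psi$ built from an unspecified seed action
$\hS$ and cutoff function $c$. They obtained the universal coefficients
\be\label{universal}
\beta_1=\frac{3}{16\pi^2},\qquad \beta_2=-\frac{17}{3}\frac{1}{(16\pi^2)^2}.
\ee
They conjectured that physical quantities are universal to all orders whenever
the seed vertices are smooth and give convergent momentum integrals, and that
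all these ERGs are related by a perturbatively constructible map.

Rosten later showed that the \emph{explicit} dependence of the $\beta$ function
on $\hS$ cancels at every order, both in gauge theory and in scalar theory
\cite{Ros,Fund}. The vertices of $S$ still depend on $\hS$, and this
\emph{implicit} dependence was shown to cancel at one and two loops
\cite{Fund}. In the gauge theory setting he speculated that it cancels at all
orders, leaving the entire $\beta$ function independent of the seed
\cite{Ros}. Equivalence is well understood for flows that differ by Gaussian
convolutions and linear rescalings \cite{LM,Cos,Son}, but an interacting seed
is not of this kind. Recent work on field dependent regulators \cite{BF} also
tests universality at two loops.

In this paper we treat all orders. Our hypothesis is a bound on the large
momentum behaviour of the vertices, chosen so that Feynman diagrams converge
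absolutely. The results are as follows.
\begin{enumerate}
\item Every such seed action defines a unique renormalized trajectory
(Theorem~\ref{th:exist}).
\item Every such trajectory is a reparametrisation of a single reference
Polchinski trajectory (Theorem~\ref{th:main}). Here $\Psi$ need not come from a
seed action, and may depend on $S$ in any way.
\item All Green functions agree, up to a change of the coupling and of the
normalisation of the source (Theorem~\ref{th:green}).
\item A formal $\beta$ function arises from some seed action if and only if it
begins with \eq{universal} (Theorem~\ref{th:beta}). The scalar analogue of the
speculation in ref.~\cite{Ros} thus fails at three loops.
\item If one asks only that each integral in the flow equation converge, the
conjecture is false: $\beta_2$ can then be any real number
(Theorem~\ref{th:counter}).
\end{enumerate}

The method is to put $\Psi$ into a normal form, as in the Poincar\'e--Dulac
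theory of vector fields \cite{Arn}. At each order, the unwanted part of $\Psi$
is removed by solving a linear scaling equation. This can fail only for a term
with the same dimension as the field. The only such term is the field itself,
and its coefficient is the anomalous dimension. The main task is to solve these
equations while keeping enough decay that no Jacobian diverges or produces a
surface term.

Several ingredients are borrowed. Wegner \cite{Weg} argued that an
infinitesimal change of $\Psi$ moves a fixed point only along redundant
directions, and our induction step develops that idea. The transformation law
of $\Psi$ is from ref.~\cite{LM}. The existence proof extends Wieczerkowski's
construction of the Polchinski trajectory \cite{Wie}. Apart from a dilatation,
our two linearised operators are Witten Laplacians \cite{Wit}. That field
dependent regulators can disturb universal coefficients was noted, at one loop,
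in ref.~\cite{LP}.

All our statements concern formal power series in the coupling. We make no
non-perturbative claim, and we do not treat gauge theory.

\section{A generalised exact renormalization group equation}

We take one real massless field in four Euclidean dimensions, with the symmetry
$\varphi\to-\varphi$. Field independent terms are discarded throughout. The
effective propagator is $\Delta=c(x)/p^2$, where $x=p^2/\Lambda^2$, $c$ is
smooth and positive, and $c(0)=1$. A dot above a symbol means
$-\Lambda\partial_\Lambda$, a centred dot denotes contraction, and
$\int_q=\int d^4q/(2\pi)^4$. With $\Sigma=S-2\hS$, the flow equation is
\be\label{flow}
\dot S+\frac{\gamma}{2}\,\varphi\cdot\frac{\delta S}{\delta\varphi}
-\eta\,J\cdot\frac{\delta S}{\delta J}
=\frac12\frac{\delta S}{\delta\varphi}\cdot\dd\cdot\frac{\delta\Sigma}{\delta\varphi}
-\frac12\frac{\delta}{\delta\varphi}\cdot\dd\cdot\frac{\delta\Sigma}{\delta\varphi}.
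\ee
At $J=0$ this is the equation of ref.~\cite{two}, written before the coupling
$\lambda$ is scaled out of the action. To define Green functions we have let
$S$ depend on a source $J$, as in ref.~\cite{Fund}. The source is odd and has
dimension three, and $\eta$ accounts for its renormalization.

The seed action is $\hS=\half\varphi\cdot\Delta^{-1}\cdot\varphi+\hV$, where
$\hV=\sum_{r\ge1}\hV_r$ does not depend on $J$. The term $\hV_r$ is
proportional to $\lambda^r$ and is an even polynomial of degree at most $2r+2$
in the field. This is the loop expansion of $\hS$ allowed in ref.~\cite{two}.
Polchinski's equation is the case $\hV=0$.

The renormalization conditions are
\be\label{rc}
S_{\varphi\varphi}(p)=\sigma(\lambda)\Lambda^2+p^2+O(p^4),\qquad
S_{\varphi\varphi\varphi\varphi}(0)=\lambda,\qquad S_{\varphi J}(0)=-1,
\ee
with $\sigma$ determined by the flow. We write
$\beta=\Lambda\partial_\Lambda\lambda=\sum_{r\ge1}\beta_r\lambda^{r+1}$,
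$\gamma=\sum_{r\ge1}\gamma_r\lambda^r$ and $\eta=\sum_{r\ge1}\eta_r\lambda^r$.

It is convenient to remove $c$ from the kinetic term by setting
$\varphi=\sqrt c\,\chi$ \cite{Mor}. Then
\be
S=S_G+V,\qquad S_G=\half\chi\cdot p^2\cdot\chi .
\ee
From now on $\partial$ means $\delta/\delta\chi$, and vertices refer to $\chi$
unless stated otherwise. For a functional $F$ and a vector field $\theta$ on
field space, define
\be
\kappa(p)=-\frac{x\,c'(x)}{c(x)},\qquad K=\frac{\kappa}{p^2},\qquad
HF=K\,\partial F,\qquad
\cL_\theta S=\theta\cdot\partial S-\dv\theta ,
\ee
where $\dv\theta=\partial\cdot\theta$. Thus $\cL_\theta S$ is the change in the
action, Jacobian included, under $\chi\to\chi+\theta$.

We have $\dd=-2Kc$. Taking the $\Lambda$-derivative at fixed $\chi$ adds
$-\kappa\chi\cdot\partial S$ to $\dot S$, which cancels the contribution of the
kinetic term in $\Sigma$. Hence \eq{flow} becomes
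\be\label{gen}
XS=\cL_\Psi S,\qquad X=-\Lambda\partial_\Lambda-\eta\,J\cdot\frac{\delta}{\delta J},
\ee
with
\be\label{seedpsi}
\Psi=-H(V-2\hV)-\half\gamma\chi .
\ee
Eq.~(\ref{gen}) makes no reference to a cutoff function or a seed action. In
sec.~\ref{sec:equiv} we will study it without assuming \eq{seedpsi}.

\section{Preliminaries}

\subsection{Self-similar flow}\label{sec:class}

We consider self-similar flows, in which $\Lambda$ enters only through
dimensional analysis and through $\lambda(\Lambda)$. We set $\Lambda=1$.

Let $F^{(n,m)}$ be the vertex of $F$ with $n$ legs $\chi(p_i)$ and $m$ legs
$J$, with the momentum conserving $\delta$ function and the factor $1/n!\,m!$
removed. A vector field has in addition an output leg, with momentum $p_0$.
Functionals are even in $(\chi,J)$ and vector fields are odd. All vertices are
Bose symmetric and $O(4)$ invariant. Their dimensions are
\be\label{dims}
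d=4-n-3m\quad\hbox{(functionals)},\qquad d=1-n-3m\quad\hbox{(vector fields)}.
\ee
Let $E=\sum p\cdot\partial/\partial p$, summed over the independent momenta of
a vertex, and let $D$ act on each vertex as $E-d$. Then
\be
X=D-\beta\,\partial_\lambda-\eta\,J\cdot\frac{\delta}{\delta J},\qquad XS_G=0 .
\ee

The \emph{order} of a term is its power of $\lambda$ plus its number of $J$
legs. Apart from $S_G$, all our functionals and vector fields are formal series
of positive order, with finitely many vertices at each order. A subscript $r$
on them denotes the part of order $r$. Note that $D$ preserves the order, while
the rest of $X$ raises it.

We now state the convergence requirement. Put $\br p=(1+p^2)^{1/2}$. For $a>1$
assign to each vertex the weight
\be
W=\prod_{i=1}^n\br{p_i}^{-a}\quad\hbox{(functionals)},\qquad
W=\br{p_0}^{-2-a}\prod_{i=1}^n\br{p_i}^{-a}\quad\hbox{(vector fields)}.
\ee
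There are two \emph{exceptional} vertices. The $(2,0)$ vertex of a functional
has $W=\br p^2$, and the $(1,0)$ vertex of a vector field has $W=1$.

\emph{A vertex is of class $a$ if it is smooth, and if each of its derivatives
$\partial_p^{\alpha}E^j$ is bounded by $W$ times a polynomial in the momenta of
the $J$ legs.} It is of class $\infty$ if this holds for every $a$, except that
the exceptional vertices and their derivatives are now allowed any polynomial
growth. A series is of class $a$ if all its vertices are. It is
\emph{admissible} if it is of class $a$ for some $1<a\le\infty$. The condition
$a>1$ is the one that makes $\int_q\br q^{-2a}/q^2$ converge.

The operations we need preserve each class. In $\theta\cdot\partial F$, where
$F$ is a functional or a vector field, two vertices are joined by one line. The
weights on that line multiply to at most one, unless it ends on an exceptional
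vertex. In that case the line carries the momentum of an external leg, and the
product is the weight required for that leg. Derivatives are controlled by the
Leibniz rule. The same reasoning applies to $\theta\cdot\partial S_G$.

In $\dv\theta$ the output leg is joined to an input leg. The integrand falls as
$\br q^{-2-2a}$, so the integral converges absolutely. (The exceptional vertex
gives only a vacuum term.) If we rescale $q$ together with the external momenta
and differentiate under the integral, we find $E\int_q=\int_q(E+4)$, with no
surface term. Therefore $X$ commutes with $\dv$. It is also a derivation of
$\theta\cdot\partial F$, so
\be\label{XL}
X\cL_\theta S=\cL_{X\theta}S+\theta\cdot\partial\,XS .
\ee
Let $[\theta,\xi]=\theta\cdot\partial\xi-\xi\cdot\partial\theta$. Absolute
convergence allows shifts of the loop momentum, so
${\rm Tr}(\partial\theta\,\partial\xi)={\rm Tr}(\partial\xi\,\partial\theta)$.
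This gives
\be\label{LL}
\cL_{[\theta,\xi]}S=\theta\cdot\partial\,\cL_\xi S-\xi\cdot\partial\,\cL_\theta S .
\ee

We allow two kinds of cutoff function.
\begin{itemize}
\item[(i)] Every $(x\partial_x)^j\kappa$ is bounded, and
$\kappa_\infty\equiv\liminf_{x\to\infty}\kappa>1$. We then use a class
$1<a<\kappa_\infty$. An example is $c=(1+x)^{-b}$ with $b>1$.
\item[(ii)] $\kappa\to\infty$, and $\kappa$ and all its derivatives are
polynomially bounded. We then use class $\infty$. An example is $c=e^{-x}$.
\end{itemize}
In both cases $H$ preserves the class. We require the seed interaction $\hV$ to
belong to it.

This is a mild condition, because each leg of $\hV$ carries a factor $\sqrt c$.
In case (i) it holds whenever the $\varphi$ vertices of $\hV$ and their
derivatives $\partial_p^\alpha E^j$ are bounded. In case (ii) they may grow as
fast as a polynomial times $\prod_ic(p_i^2)^{-s}$, for any $s<1/2$.

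\subsection{Perturbative expansion}

Write $Q\theta=\cL_\theta S_G=\chi\cdot p^2\cdot\theta-\dv\theta$. The
linearised flow is governed by $M=D+QH$, which acts on vertices as
\be\label{M}
(MF)^{(n,m)}=\Big(E-d+\sum_i\kappa(p_i)\Big)F^{(n,m)}
-\int_qK(q)\,F^{(n+2,m)}(q,-q,\dots).
\ee
The sum runs over the $\chi$ legs. For vector fields we define $M$ by the same
formula, with the output leg included in the sum. We put
$w=\prod_i\sqrt{c(p_i^2)}$, with the product taken over the same legs.

An equation for $MF$ can be solved downwards in $n$. Each step is covered by
the following lemma.

\begin{lemma}\label{lem}
Let $c$ and $a$ be as in (i) or (ii). For vector fields in case (i), assume
also that $\kappa_\infty>a+2$. Let $G$ be a vertex of class $a$ and dimension
$d$. Then
\be\label{scal}
\Big(E-d+\sum_i\kappa(p_i)\Big)F=G
\ee
has a smooth solution if and only if the Taylor term of $G/w$ of degree $d$ at
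zero momentum vanishes. The solution is unique up to $w$ times a homogeneous
polynomial of degree $d$, and is of class $a$. In particular, for $d<0$ there
is exactly one solution.
\end{lemma}

\noindent\emph{Proof.} Since $Ew=-w\sum_i\kappa(p_i)$, the equation is
$(E-d)(F/w)=G/w$. For $d<0$ its only smooth solution is
\be\label{sol}
F(p)=\int_0^1\frac{dt}{t^{d+1}}\,\rho_t(p)\,G(tp),\qquad
\rho_t(p)=\frac{w(p)}{w(tp)} .
\ee
For $d\ge0$, a Taylor term of $G/w$ of degree $j<d$ is inverted by dividing by
$j-d$. A term of degree $d$ cannot be matched. The remainder is inverted by
\eq{sol}. Smooth solutions of $(E-d)f=0$ are homogeneous polynomials. This
leaves only the bounds.

Consider case (i). Choose $b<\kappa_\infty$ with $b>a$, or with $b>a+2$ for
vector fields. The function $\br p^b\sqrt c$ is positive and eventually
decreasing. Hence, uniformly for $0\le t\le1$,
\be
\rho_t(p)\le C\prod_i\big(\br{tp_i}/\br{p_i}\big)^b .
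\ee
All derivatives $\partial_p^\alpha E^j$ of $\ln\rho_t$ of positive order are
uniformly bounded, so the derivatives of $\rho_t$ obey the same estimate. Thus
$\rho_t(p)W(tp)\le CW(p)$, and \eq{sol} proves the claim for $d<0$.

For $d\ge0$, take a smooth compactly supported $\zeta$ equal to one on the unit
ball. Then $(1-\zeta)F$ solves \eq{scal} with the source
$(1-\zeta)G-(E\zeta)F$. This source is of class $a$ and vanishes on the unit
ball, so \eq{sol} applies, with $t|p|\ge1$ on the support of the integrand.
There, the leg with the largest momentum has $\br{tp_i}/\br{p_i}\le Ct$.

By \eq{dims} there are just four vertices with $d\ge0$. For the $(4,0)$ and
$(1,1)$ vertices of a functional, $d=0$ and we gain a factor $t^{b-a}$. For the
two exceptional vertices, $d\le2$ and we gain $t^{2b}$. The $t$ integral
converges in each case.

In case (ii), $b$ can be taken arbitrarily large and the derivatives of
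$\ln\rho_t$ are polynomially bounded. These polynomials are absorbed by using
the bounds on $G$ with a larger $a$, or by the growth allowed to the
exceptional vertices. \hfill$\square$

\begin{theorem}\label{th:exist}
Let $c$ and $\hV$ be as in sec.~\ref{sec:class}. Then eqs.~(\ref{flow}) and
(\ref{rc}) have a unique self-similar solution $(S,\beta,\gamma,\eta)$ in the
class of $\hV$. The blocking functional (\ref{seedpsi}) is in that class too.
\end{theorem}

\noindent\emph{Proof.} Eq.~(\ref{gen}) reads $XV=Q\Psi+\Psi\cdot\partial V$.
Its part of order $r$ is
\be\label{orderr}
MV_r+\half\gamma_r\lambda^r\,\chi\cdot p^2\cdot\chi
-\beta_{r-1}\lambda^r\,\partial_\lambda V_1
-\eta_{r-1}\lambda^{r-1}J\cdot\frac{\delta V_1}{\delta J}
=2QH\hV_r+R_r .
\ee
Here $R_r$ is known from lower orders and is in the class, and
$R_1=\beta_0=\eta_0=0$. We solve downwards in $n$. By Lemma~\ref{lem}, every
vertex with $d<0$ is determined uniquely. The $(4,0)$, $(2,0)$ and $(1,1)$
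vertices each have one solvability condition and one free constant. The three
constants are fixed by \eq{rc}.

At $r=1$ the vertices with $d<0$ vanish, because $\hV_1$ is at most quartic and
contains no $J$. The $(4,0)$ source $2\sum_i\kappa(p_i)\hV_1^{(4,0)}$ vanishes
at zero momentum, and there is no $(1,1)$ source. So these two conditions hold,
and the $(2,0)$ condition fixes $\gamma_1$.

For $r>1$ we use $V_1^{(4,0)}(0)=\lambda$ and $V_1^{(1,1)}(0)=-1$. The three
conditions then fix $\beta_{r-1}$, $\gamma_r$ and $\eta_{r-1}$ in turn.
\hfill$\square$

\subsection{One-loop beta function}

Two simple invariants will be useful. Let
$\cT=\exp(\half\,\partial\cdot p^{-2}\cdot\partial)$ be the operator that
attaches tadpoles in all possible ways. It converges on admissible vertices,
and commutes with $D$ by the rescaling argument used for $\dv$. Since
$\cT\chi=(\chi+p^{-2}\partial)\cT$,
\be\label{TQ}
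\cT Q\theta=\chi\cdot p^2\cdot\cT\theta,\qquad
\cT MF=(D+\chi\cdot\kappa\cdot\partial)\,\cT F .
\ee
Define
\be
\omega(F)=(\cT F)^{(4,0)}(0),\qquad \omega_J(F)=(\cT F)^{(1,1)}(0).
\ee
Both vanish on $Q\theta$, by \eq{TQ}. Both vanish on $DF$, because these
vertices have $d=0$. Applying $\omega$ to \eq{gen} therefore gives
\be\label{betaformula}
\beta\,\partial_\lambda\omega(V)=-\omega(\Psi\cdot\partial V).
\ee

As an illustration, take $\hV=0$ and $J=0$. Then $\gamma_1=0$ and
$V_1=\cT^{-1}\lambda\int\varphi^4/4!$. Also
$\Psi_1\cdot\partial V_1=\half\,\delta V_1/\delta\varphi\cdot\dd\cdot\delta V_1/\delta\varphi$.
One further contraction between the two vertices leaves four legs, and
\be
\beta_1=-3\int_q\dd_q\,\Delta_q=-\frac{3}{16\pi^2}\int_0^\infty dx\,(c^2)'
=\frac{3}{16\pi^2}.
\ee

\section{Equivalence to all orders}\label{sec:equiv}

By a \emph{trajectory} we mean any solution of \eq{gen} in which $V$ and $\Psi$
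are admissible and of the same class, and
\be\label{nondeg}
\beta=O(\lambda^2),\qquad\eta=O(\lambda),\qquad
\omega(V_1)=\lambda,\qquad\omega_J(V_1)=-1 .
\ee
The last two conditions say that $\lambda$ is the quartic coupling and $J$ the
source for the field, at lowest order. The solutions in Theorem~\ref{th:exist}
are trajectories. In general, however, $\Psi$ need not be a gradient, and we do
not ask how it was built from $S$.

As a reference we take the Polchinski trajectory with $c_*=(1+x)^{-5}$, and
denote it by $S_*,\beta_*,\eta_*$.

\begin{theorem}\label{th:main}
For every trajectory there are series $f(\lambda)=\lambda+O(\lambda^2)$ and
$z(\lambda)=1+O(\lambda)$, and an invertible self-similar field redefinition
$\chi\mapsto\Phi[\chi,J;\lambda]$ generated by admissible vector fields, such
that
\be\label{equiv}
S[\Phi,J;\lambda]-{\rm Tr}\ln\frac{\delta\Phi}{\delta\chi}=S_*[\chi,zJ;f(\lambda)] ,
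\ee
\be\label{conj}
\beta_*(f)=f'\beta,\qquad \eta_*(f)=\eta+\beta\,z'/z .
\ee
In particular, any two trajectories are reparametrisations of each other.
\end{theorem}

We first describe two operations on trajectories, and then use them to build
$\Phi$.

\subsection{Changing the blocking functional}

The first operation is a field redefinition. Given a vector field $\theta$ in
the same class as the trajectory, integrate
\be\label{sflow}
\partial_sS=\cL_\theta S,\qquad\partial_s\Psi=X\theta+[\theta,\Psi]
\ee
from $s=0$ to $s=1$. Since $\theta$ has positive order, the solution is
polynomial in $s$ at each order, and it stays in the class. The new action is
$S[\Phi_\theta]-{\rm Tr}\ln\delta\Phi_\theta/\delta\chi$, where $\Phi_\theta$
is the time-one flow of $\theta$.

By eqs.~(\ref{XL}) and (\ref{LL}), the quantity $Y=XS-\cL_\Psi S$ obeys
$\partial_sY=\theta\cdot\partial Y$, so it remains zero. Eq.~(\ref{nondeg}) is
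preserved because $V_1$ changes only by $Q\theta_1$. We thus obtain another
trajectory, with the same $\beta$ and $\eta$. If $\theta$ has order $r$, the
leading changes are
\be\label{lead}
\delta V_r=Q\theta,\qquad\delta\Psi_r=D\theta .
\ee

The second operation changes $\Psi$ and leaves $S$ alone. Let $\mu,\nu$ label a
real Fourier basis, in which $p^2$ and $K$ are diagonal, and sum over $\nu$
when it is contracted. Set
\be\label{xi}
B^{\mu\nu}=K_\mu\partial_\mu\theta^\nu-K_\nu\partial_\nu\theta^\mu,\qquad
\xi^\mu=\partial_\nu B^{\mu\nu}-B^{\mu\nu}\partial_\nu S .
\ee
We will use this only for finite $a$ and $c=c_*$, when $K$ falls as
$\br p^{-2}$. The exceptional vertex of $\theta$ cancels in $B$, since it is
even in momentum. All other vertices of $B$ have two output legs, each of
weight $\br p^{-2-a}$. Hence $\xi$ is of class $a$, and every integral in
$\cL_\xi S$ converges absolutely. Antisymmetry of $B$ then gives
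\be
\cL_\xi S=-e^{S}\,\partial_\mu\partial_\nu\big(B^{\mu\nu}e^{-S}\big)=0 .
\ee
So $\xi$ may be added to $\Psi$. A term of this kind already appears when the
cutoff function is varied in ref.~\cite{LM}.

For $\theta$ of order $r$, we have
\begin{align}
(HQ\theta)^\mu&=\kappa_\mu\theta^\mu
+(p_\nu^2\chi^\nu-\partial_\nu)\,K_\mu\partial_\mu\theta^\nu,\\
\xi_r^\mu&=(p_\nu^2\chi^\nu-\partial_\nu)
\big(K_\nu\partial_\nu\theta^\mu-K_\mu\partial_\mu\theta^\nu\big).
\end{align}
Adding these and comparing with \eq{M}, we arrive at the identity on which the
proof rests:
\be\label{key}
D\theta+HQ\theta+\xi_r=M\theta .
\ee

\subsection{Construction of the map}

We now prove Theorem~\ref{th:main}. The first step is to reduce to a class
$1<a\le2$. For finite $a$ we simply weaken the bounds.

For class $\infty$, the exceptional vertices might grow too fast. Apply
\eq{sflow} with the linear vector field whose vertex is
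\be
\theta^{(1,0)}=-\half\ln\big[1+(1-\zeta)\,V^{(2,0)}/p^2\big],
\ee
where $\zeta$ is as in Lemma~\ref{lem}. This is of class $\infty$, and it makes
the new $V^{(2,0)}$ vanish outside the support of $\zeta$. In that region the
$(2,0)$ part of \eq{gen} becomes
$2p^2\Psi^{(1,0)}=(\dv\Psi)^{(2,0)}$, whose right hand side decreases rapidly
with all its derivatives. The new trajectory is therefore of class $2$.

For the rest of the proof $H$ and $M$ are built from $c_*$. It has
$\kappa_\infty=5>a+2$, so Lemma~\ref{lem} applies to vector fields. Write
\be
\Psi=-HV-\half\gamma\chi+\Theta ,
\ee
starting with $\gamma=0$. Suppose that $\Theta$ has no terms of order below
$r$, and that $\gamma$ has degree below $r$. Suppose also that the first
condition in \eq{rc} holds below order $r$, with $\varphi=\sqrt{c_*}\,\chi$.
This is trivially so for $r=1$.

Consider the equation
\be\label{homol}
M\theta=-\Theta_r-\half\gamma_r\lambda^r\chi
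\ee
for a vector field $\theta$ of order $r$ and a number $\gamma_r$. By \eq{dims},
every vertex of $\theta$ has $d<0$ except $\theta^{(1,0)}$, which has $d=0$.
The former are given by \eq{sol}, working downwards in $n$. The single
solvability condition for the latter fixes $\gamma_r$. The resulting $\theta$
is of class $a$.

We are still free to add $u\lambda^rc_*\chi$ to $\theta$, with $u$ constant.
By \eq{lead}, this adds $2u\lambda^rp^2$ to $S_{\varphi\varphi}$ at order $r$.
We choose $u$ so that the first condition in \eq{rc} holds at this order.

Now apply the redefinition generated by $\theta$, and then add the vector field
$\xi$ of \eq{xi} to $\Psi$. By eqs.~(\ref{lead}) and (\ref{key}), the order $r$
part of $\Psi+HV$ becomes
\be
\Theta_r+D\theta+\xi_r+HQ\theta=\Theta_r+M\theta=-\half\gamma_r\lambda^r\chi .
\ee
After including $\gamma_r\lambda^r$ in $\gamma$, the induction hypothesis holds
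with $r+1$ in place of $r$.

The $r$th step leaves all lower orders untouched. The composition of the steps
therefore defines a formal series $\Phi$, invertible because it starts with the
identity. The transformed trajectory has $\Theta=0$. It solves Polchinski's
equation with cutoff $c_*$, and its kinetic term is correctly normalised.

It remains to impose the other two renormalization conditions. By \eq{orderr}
and Lemma~\ref{lem}, the transformed $V_1$ has no vertices with $d<0$.
Eq.~(\ref{nondeg}) then shows that
\be
f\equiv V^{(4,0)}(0)=\lambda+O(\lambda^2),\qquad
z\equiv-V^{(1,1)}(0)=1+O(\lambda).
\ee
Use $f$ as the coupling and $zJ$ as the source. By the chain rule, the flow
equation keeps its form, with $\beta$ replaced by $f'\beta$ and $\eta$ by
$\eta+\beta z'/z$. All of \eq{rc} now holds. The uniqueness in
Theorem~\ref{th:exist} identifies the solution with the reference trajectory,
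which proves eqs.~(\ref{equiv}) and (\ref{conj}). \hfill$\square$

\medskip
The construction is explicit. For example, take a seed action with cutoff
$c_*$ and tree-level four-point vertex $\lambda\hat v(p)$, in $\varphi$
variables. The corresponding vertex of the effective action is
\be
\lambda+2\lambda\sum_{i}\int_0^1\frac{dt}{t}\,\kappa(tp_i)\,\hat v(tp).
\ee
Eqs.~(\ref{homol}) and (\ref{sol}) give the cubic vertex of $\theta$, again in
$\varphi$ variables, as
$-2\lambda\,c_*(p_0^2)\int_0^1dt\,t\,K(tp_0)\,\hat v(tp)$. Its contraction with
the kinetic term cancels the dependence on $\hat v$, as it should.

\subsection{Green functions}

Since the theory is massless, we need an infrared regulator. We use a torus of
side $L\ge1$, with $\chi$ and $J$ antiperiodic, so that there is no zero mode.
The connected Green function $G_L^{(m)}$ is the sum of connected diagrams with
$m$ source legs, built from the vertices of $V$ and the propagator $1/p^2$.
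Loop integrals are replaced by the corresponding momentum sums.

At each order there are finitely many diagrams. For source momenta in a bounded
set, each converges absolutely and is bounded by a power of $L$. Indeed, for
finite $a$, each $(2,0)$ insertion costs at most a factor $CL^2$. Every line
between the remaining vertices then carries the summable factor
$\br q^{-2a}/q^2$. In class $\infty$, the polynomial growth of the insertions
is absorbed by the rapid decay of the other vertices.

\begin{theorem}\label{th:green}
For every trajectory and every $N$,
\be
G_L^{(m)}(k_1,\dots,k_m;\lambda)
=z(\lambda)^m\,G_{*L}^{(m)}\big(k_1,\dots,k_m;f(\lambda)\big)+O(L^{-N}),
\ee
order by order in $\lambda$, and uniformly for momenta $k_i$ in bounded sets.
\end{theorem}

\noindent\emph{Proof.} Only finitely many redefinitions affect a given order,
so it is enough to consider one flow (\ref{sflow}). Let $\dv_L$ be $\dv$ with
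its integral replaced by a sum, and write
\be
\partial_sV=\big(\theta\cdot\partial S-\dv_L\theta\big)+(\dv_L-\dv)\,\theta .
\ee
The first term contributes nothing to the Green functions, by Gaussian
integration by parts on the torus.

In the second term, all $q$ derivatives of the integrand are bounded by
$C\br q^{-2-2a}$ times the weights of the other legs. By Poisson summation, its
vertices are $O(L^{-N})$ times these weights, for every $N$. Inserting such a
vertex into a diagram costs only a fixed power of $L$. Hence
$\partial_sG_L^{(m)}=O(L^{-N})$, and the result follows from \eq{equiv}.
\hfill$\square$

\medskip
In particular, wherever the infinite volume limit exists for one trajectory, it
exists for all of them, and the limits agree up to $f$ and $z$.

\section{The beta function beyond two loops}

Expanding the first of eqs.~(\ref{conj}) to order $\lambda^3$ shows that
$\beta_1$ and $\beta_2$ equal those of the reference trajectory. For
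Polchinski's equation these are given by \eq{universal} \cite{two}. So
\eq{universal} holds for every trajectory. We now show that there is no other
constraint.

\begin{theorem}\label{th:beta}
Fix a non-increasing cutoff function of type (i) or (ii), and take
\be
\hV=\sum_{r\ge3}\frac{u_r\,\lambda^r}{(2r+2)!}\int d^4x\,\varphi^{2r+2}.
\ee
Then the map $(u_3,u_4,\dots)\mapsto(\beta_3,\beta_4,\dots)$ is a bijection of
real sequences. More precisely,
\be\label{betar}
\beta_r=-(r-2)\,\beta_1A_r\,u_r+\hbox{a function of }u_3,\dots,u_{r-1},
\ee
where, with $I=\int_q\Delta_q$,
\be\label{Ar}
A_r=\frac{2\,(I/2)^{r-2}}{(r-2)!}\int_q\Delta_q\int_0^1dt\;t\,(1-t^2)^{r-2}\,\kappa(tq)>0 .
\ee
\end{theorem}

\noindent\emph{Proof.} Set $J=0$ and change one coefficient $u_r$ by $u$. The
action first changes at order $r$, by $\delta V_r$ say. Applying $\omega$ to
\eq{orderr} shows that $\beta_{r-1}$ is unchanged. For vertices with four or
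more legs, we therefore have $M\delta V_r=2QH\delta\hV_r$.

Write $(\cT\delta V_r)^{(4+2j,0)}=u\lambda^r\,w\,y_j$ for $0\le j\le r-1$. By
\eq{TQ},
\be
(E+2j)\,y_j=2a_j\sum_i\kappa(p_i),\qquad a_j=\frac{(I/2)^{r-1-j}}{(r-1-j)!}.
\ee
For $j\ge1$ this gives $y_j=2a_j\sum_i\int_0^1dt\,t^{2j-1}\kappa(tp_i)$.

The renormalization condition $\delta V_r^{(4,0)}(0)=0$ fixes $y_0(0)$.
Applying $\cT^{-1}$, we find
\be
y_0(0)=-\sum_{j=1}^{r-1}\frac{(-1/2)^j}{j!}\;4j\,a_j\,I^{j-1}
\int_q\Delta_q\int_0^1dt\,t^{2j-1}\kappa(tq)=A_r ,
\ee
where the last step is the binomial theorem. Thus
$\omega(\delta V_r)=uA_r\lambda^r$. Moreover $A_r>0$, because $\kappa$ is
non-negative and not identically zero.

Now carry out the construction of Theorem~\ref{th:main} for both seeds. The two
constructions coincide below order $r$. At order $r$, the difference between
the two actions changes only by terms $Q\theta$, on which $\omega$ vanishes.
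The two final actions are $S_*$ evaluated at $f$ and at $f+\delta f$. Applying
$\omega$ to their difference gives
$\delta f=uA_r\lambda^r+O(\lambda^{r+1})$. Since $\beta=\beta_*(f)/f'$,
\be
\delta\beta=(2-r)\,\beta_1A_r\,u\,\lambda^{r+1}+O(\lambda^{r+2}).
\ee
This proves \eq{betar}, which can be solved successively for $u_3,u_4,\dots$.
\hfill$\square$

\medskip
For $c=e^{-x}$ we have $\kappa=p^2$ and $I=\int_q\Delta_q\,q^2=1/16\pi^2$. Hence
$A_r=2^{2-r}(16\pi^2)^{1-r}/r!$, and
\be
\beta_3=\beta_3\big|_{\hV=0}-\frac{u_3}{4\,(16\pi^2)^3}.
\ee
In the rescaled variables of ref.~\cite{two}, the seeds used here are purely
classical. Exactly one of them makes $\beta$ terminate at two loops. It
realises 't~Hooft's scheme \cite{tH} while keeping the renormalization
conditions (\ref{rc}).

\appendix

\section{Convergence of the flow equation is not enough}

Here we show that the bounds of sec.~\ref{sec:class} cannot be replaced by
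convergence of the integrals in \eq{flow}. We set $J=0$ and $U=V-2\hV$. It is
easiest to choose $V$ and $U$, and then read off the seed as $\hV=(V-U)/2$.

There is an immediate example. Take $U=0$ and $V=\lambda\int\chi^4/4!$. This
solves \eq{gen} with $\beta=\gamma=0$, and the loop term of the flow equation
vanishes identically. The seed vertex is proportional to
$\prod_ic(p_i^2)^{-1/2}$, so the range $s<1/2$ in sec.~\ref{sec:class} is
sharp. In this example, however, the loop integrals over $S$ and $\hS$ diverge
separately. The next result removes that objection.

\begin{theorem}\label{th:counter}
Let $c=e^{-x}$. For every real $b$ there is a seed action with smooth vertices,
and a self-similar solution of eqs.~(\ref{flow}) and (\ref{rc}) at $J=0$ to all
orders, for which $\beta_2=b$. Every loop integral in \eq{flow}, taken over $S$
or $\hS$ separately, has a compactly supported integrand, locally uniformly in
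the external momenta.
\end{theorem}

\noindent\emph{Proof.} Let $|p|=\max_i|p_i|$. For $n\ge4$, let $\Gamma_n$ be the
cone in which three legs have $|p_i|\ge|p|/2$ and all others have
$|p_i|\le|p|/8$. Call an $n$-point vertex \emph{conical} if it is supported in
the union of $\Gamma_n$ and a ball.

A conical vertex $F(q,-q,p_1,\dots)$ vanishes for large $q$, since only two of
its legs are then large. Also, a non-zero configuration made of opposite pairs
and zeros never lies in $\Gamma_n$.

We construct a solution with $U^{(2)}=0$ and, for $n\ge4$, with $U^{(n)}$
compactly supported and $V^{(n)}$ conical. At order $r$ the vertices with
$n>2r+2$ will vanish. The seed then has all the stated support properties.

Since $\kappa=p^2$ and $K=1$, the equation at order $r$ is
\be
(E-d)V_r^{(n)}+\Big(\sum_ip_i^2\Big)U_r^{(n)}+\delta_{n2}\gamma_r\lambda^rp^2=G,
\qquad
G=\int_qU_r^{(n+2)}(q,-q,\dots)
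+\big(\beta\partial_\lambda V+\Psi\cdot\partial V\big)^{(n)}_r .
\ee
We solve it downwards in $n$. For $n\ge4$ the source $G$ is conical, because a
compactly supported vertex of $\Psi$ only replaces one bounded leg of $V$ by
several bounded legs.

Choose compactly supported $\zeta$ and $\tilde\zeta$, with $\zeta=1$ on the
ball associated with $G$ and $\tilde\zeta=1$ on the support of $\zeta$. Let $F$
be a smooth solution of $(E-d)F=\zeta G$. Then we may take
\be\label{conesol}
V_r^{(n)}=\tilde\zeta F+\int_0^1\frac{dt}{t^{d+1}}\,\big[(1-\zeta)G\big](tp),\qquad
U_r^{(n)}=-\frac{(E\tilde\zeta)\,F}{\sum_ip_i^2}.
\ee
For $n=4$, solvability fixes $\beta_{r-1}$, and \eq{rc} fixes $F(0)$. (At $r=1$
we have $G=0$ and $F=\lambda$.) For $n=2$, solvability fixes $\gamma_r$, and
\eq{rc} fixes the free multiple of $p^2$. This gives a solution to all orders.

There is further freedom at each step. Let $h_n$ be a smooth vertex, supported
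in $\Gamma_n$, which vanishes near the origin and is homogeneous of degree
$4-n$ outside a ball. We may add $h_n$ to $V_r^{(n)}$, provided we add the
compactly supported vertex $-Dh_n/\sum_ip_i^2$ to $U_r^{(n)}$. Choose
non-negative $h_4$ and $h_6$ that are positive when three large momenta form an
equilateral triangle and the others vanish. At first order take
$V_1^{(4)}=\lambda(\tilde\zeta+h_4)$.

At second order, fix a solution and then add $s\lambda^2h_6$ to $V_2^{(6)}$.
This changes the four-point source by $\int_q\delta U_2^{(6)}(q,-q,\dots)$. If
$\pm q$ were two of the three large legs, the external legs would consist of
one large and three small momenta. These cannot sum to zero, as $3/8<1/2$. So
the change in the source is supported in $\Gamma_4$, away from the origin. We
absorb it in $V_2^{(4)}$ by the $t$ integral in \eq{conesol}. Nothing else
changes at this order, and $\delta V_2$ and $\delta U_2$ are supported in the
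cones. We then continue the recursion.

Eq.~(\ref{betaformula}) remains valid. The vertices of $U$ have compact
support, and so do those of $V$ on the paired configurations that enter
$\omega(V)$. Since $\omega(\delta V_2)=0$, its $\lambda^3$ term gives
\be
\lambda^3\,\delta\beta_2
=\omega\big(\partial U_1\cdot\partial\,\delta V_2+\partial\,\delta U_2\cdot\partial V_1\big).
\ee
The term proportional to $\gamma_1$ has dropped out for the same reason.

Each diagram here has two vertices and four external legs at zero momentum. If
the vertices are joined by one or two lines, all their momenta are paired or
zero, and the second order vertex vanishes. The only other possibility is a
four-point and a six-point vertex joined by three lines, with momenta
$q_1+q_2+q_3=0$.

This diagram has combinatorial factor $2$. One line carries $K=1$ and the other
two carry $1/q_i^2$. Symmetrising over the lines gives
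$\frac13\sum_iq_i^2/(q_1^2q_2^2q_3^2)$, and the factor $\sum_iq_i^2$ turns
$U_1^{(4)}$ into $-DV_1^{(4)}$ and $\delta U_2^{(6)}$ into $-D\,\delta V_2^{(6)}$.
Therefore
\be
\delta\beta_2=-\frac{2s}{3}\int_{q_1,q_2}
\frac{(E+2)\big[(\tilde\zeta+h_4)\,h_6\big]}{q_1^2\,q_2^2\,q_3^2},
\ee
with the external legs at zero momentum.

Let $R$ be the radial coordinate of $(q_1,q_2)$. The radial integral is
$\int_0^\infty dR\;\partial_R\big[R^2(\tilde\zeta+h_4)h_6\big]$. It equals the
limit of $R^2h_4h_6$ at large $R$, whose angular integral is strictly positive.
So $\beta_2$ is a non-constant affine function of $s$, and takes every real
value. \hfill$\square$

\medskip
This does not contradict the calculation of ref.~\cite{two}, in which two-loop
diagrams are assumed to be ultraviolet finite. It shows that this assumption
does not follow from convergence of the flow equation. The bounds of
sec.~\ref{sec:class} supply it, at every order.

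\end{document}
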